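\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\conn}{\operatorname{conn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uT}{\underline{T}}
\newcommand{\uZ}{\underline{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
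\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A Hadamard quotient theorem for Frobenius traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a(v)$ and $b(v)$ be the Frobenius traces of two virtual Galois representations built from the cohomology of smooth projective varieties over a number field. We prove that if $b(v)$ divides $a(v)$ for a set of places $v$ of positive upper density, then $b$ divides $a$ as a regular function on a component of the algebraic monodromy group. This is the analogue, for a varying place, of the theorems of van der Poorten and Corvaja--Zannier on quotients of linear recurrences. For smooth projective geometrically connected varieties $X$ and $Y$, it determines up to density zero the places at which $|Y(\F_v)|$ divides $|X(\F_v)|$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Frobenius traces arising from geometry}
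Fix a number field $K$, with absolute Galois group $\Gal_K$. For a finite place $v$, write $\F_v$ for the residue field, $q_v$ for its size, $p_v$ for its characteristic, and $\Frob_v$ for a geometric Frobenius element. Densities are natural densities, with places ordered by $q_v$. A \emph{Chebotarev set} consists of the places whose Frobenius lies in a given conjugation-stable subset of a finite quotient of $\Gal_K$.

Take smooth projective varieties $X_1,\dots,X_d$ over $K$ with good reduction outside a finite set $S$, and integers $w_1,\dots,w_d\geq 0$. Let $V_{j,\ell}$ be the semisimplification of $H^{w_j}_{\text{\'et}}(X_{j,\overline K},\Q_\ell)$, and let $n_j$ be its dimension, which we may assume positive. Put $n=\sum_j n_j$. The direct sum of the $V_{j,\ell}$ is a representation
$$\rho_\ell:\Gal_K\to\bH(\Q_\ell),\qquad \bH:=\prod_{1\le j\le d}\GL_{n_j}\subset\GL_n .$$
The characteristic polynomials of the $d$ blocks define a morphism over $\Z$,
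$$\chi:\bH\to\bP:=\prod_{1\le j\le d}(\A^{n_j-1}\times\Gm).$$
It identifies $R:=\Z[\bP]$ with the ring of virtual characters of $\bH$.

For $v\notin S$ and $\ell\neq p_v$, the characteristic polynomial of $\Frob_v$ on $V_{j,\ell}$ has integer coefficients independent of $\ell$, and its complex roots have absolute value $q_v^{w_j/2}$ \cite{De74}. So $\chi_v:=\chi(\rho_\ell(\Frob_v))$ is a point of $\bP(\Z[1/p_v])$, and each $a\in R$ has a \emph{Frobenius trace}
$$a(v):=a(\chi_v)\in\Z[1/p_v].$$
Examples are the traces on a single cohomology group and on its tensor constructions. By resolution of singularities and the Lefschetz formula, the point count $|X(\F_v)|$ of any $K$-variety is also of this form, for suitable $X_j$, $w_j$ and $S$.

\subsection{The quotient problem and algebraic monodromy groups}
Over a fixed finite field, $e\mapsto |X(\F_{q^e})|$ is a \emph{power sum}, that is, a function $\sum_i c_i\beta_i^e$ with non-zero algebraic coefficients $c_i$ and roots $\beta_i$. Pisot conjectured that a quotient of linear recurrences with integral values is again a linear recurrence. This was proved by van der Poorten \cite{vdP88} and is known as the Hadamard quotient theorem. Corvaja and Zannier showed that integrality along a subsequence is enough. For power sums their result reads as follows.

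\begin{thm}\cite[Theorem 1]{CZ02}\label{CZ}
Let $F$ and $G\neq 0$ be power sums whose roots generate a torsion-free group. If $F(e)/G(e)$ lies in a fixed finitely generated ring for infinitely many $e\geq 1$, then $F/G$ is a power sum.
\end{thm}

We consider the corresponding problem in which the place varies instead of the exponent. \emph{Given $a,b\in R$, suppose that $b(v)$ divides $a(v)$ for a positive proportion of the places $v$. Does this come from a factorization of characters?}

The answer involves the \emph{algebraic monodromy group} $\bG_\ell$, the Zariski closure of $\Gamma_\ell:=\rho_\ell(\Gal_K)$ in $\bH_{\Q_\ell}$. This group is reductive but need not be connected.

\begin{thm}\cite{Se81}\label{conn}
The fixed field $K^{\conn}$ of $\rho_\ell^{-1}(\bG_\ell^\circ(\Q_\ell))$ is the same for all $\ell$.
\end{thm}

In particular $K^{\conn}/K$ is unramified outside $S$. For $\sigma\in\Gal(K^{\conn}/K)$, let $\bG_\ell^\sigma$ be the corresponding component of $\bG_\ell$, and let $\Sigma_\sigma$ be the set of $v\notin S$ whose Frobenius class contains $\sigma$. For $a\in R$, let $a_\ell$ be the restriction of $a\circ\chi$ to $\bG_\ell$.

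\subsection{Main results}
We answer the question affirmatively, one component at a time. No conjecture on $\bG_\ell$ or on $L$-functions is assumed. Divisibility in $\Z$ is the case $k=0$ of condition (i).

\begin{thm}\label{main}
Let $a,b\in R$ and $\sigma\in\Gal(K^{\conn}/K)$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is $k\geq 0$ such that, for all $v$ in a subset of $\Sigma_\sigma$ of positive upper density, we have $m_v\,a(v)\in b(v)\Z$ for some integer $m_v\geq 1$ with at most $k$ distinct prime factors.
\item For some $\ell$, the function $b_\ell$ divides $a_\ell$ in the coordinate ring $\Q_\ell[\bG_\ell^\sigma]$.
\item For every $\ell$, the function $b_\ell$ divides $a_\ell$ in $\Q_\ell[\bG_\ell^\sigma]$.
\item There is an integer $N\geq 1$ such that $Na(v)\in b(v)\Z[1/p_v]$ for all $v\in\Sigma_\sigma$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cordensity}
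Let $a,b\in R$, and let $\mathscr D$ be the set of $v\notin S$ with $a(v)\in b(v)\Z[1/p_v]$.
\begin{enumerate}[(i)]
\item The set $\mathscr D$ differs from a Chebotarev set by a set of density zero. In particular it has a density, and this density is rational.
\item If $\mathscr D$ has density one, then for every $\ell$ there are an integer $N_\ell\geq 1$ and a virtual character $c_\ell$ of $\bG_{\ell,\overline\Q_\ell}$ such that $N_\ell\, a_\ell=b_\ell\, c_\ell$.
\end{enumerate}
\end{cor}

For point counts, both the constant $N$ and the inversion of $p_v$ can be dropped. For a smooth projective variety $X$ with good reduction at $v$, put
$$W_{X,v}(t):=\sum_i(-1)^i\tr\bigl(\Frob_v\mid H^i_{\text{\'et}}(X_{\overline K},\Q_\ell)\bigr)\,t^i\in\Z[t],$$
so that $W_{X,v}(1)=|X(\F_v)|$.

\begin{cor}\label{corcount}
Let $X$ and $Y$ be smooth projective varieties over $K$, with $Y$ geometrically connected, and form $\rho_\ell$ from all their cohomology groups. There is a unique conjugation-stable subset $\mathscr C\subset\Gal(K^{\conn}/K)$ with the following properties.
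\begin{enumerate}[(i)]
\item If $\sigma\in\mathscr C$, then $W_{Y,v}$ divides $W_{X,v}$ in $\Z[t]$ for all $v\in\Sigma_\sigma$. In particular $|Y(\F_v)|$ divides $|X(\F_v)|$.
\item If $\sigma\notin\mathscr C$, then the places $v\in\Sigma_\sigma$ at which $|Y(\F_v)|$ divides $|X(\F_v)|$ have density zero.
\end{enumerate}
If $1\in\mathscr C$, then the Hodge polynomial $\sum h^{i,j}(Y)x^iy^j$ of $Y$ divides that of $X$ in $\Z[x,y]$.
\end{cor}

\begin{cor}\label{corab}
Let $A$ and $B$ be abelian varieties over $K$, and form $\rho_\ell$ from their cohomology. Then $A_{\overline K}$ is isogenous to an abelian subvariety of $B_{\overline K}$ if and only if $|A(\F_v)|$ divides $|B(\F_v)|$ for a set of positive upper density of places $v$ that split completely in $K^{\conn}$.
\end{cor}

\begin{remark}
The following examples mark the limits of these statements.
\begin{enumerate}[(a)]
\item Positive upper density cannot be weakened to infinitude. If $E/\Q$ is an elliptic curve without complex multiplication, then $|\mathbb P^1(\F_p)|=|E(\F_p)|$ for infinitely many $p$ \cite{El87}, although $\mathscr C$ is empty.
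\item The components matter. If $E/\Q$ has complex multiplication, then the same equality holds for half of the primes, although $1\notin\mathscr C$.
\item In Corollary \ref{corab} the isogeny need not exist over $K$, even when divisibility holds at almost all places. Take for $A$ an elliptic curve without complex multiplication, and for $B$ the product of its three non-trivial quadratic twists in a biquadratic extension.
\item We do not prove Corollary \ref{cordensity}(i) with $\Z$ in place of $\Z[1/p_v]$. For $K=\Q$ and $b(p)=p$, that would require the density of the primes $p$ dividing a Frobenius trace at $p$. This is an open problem on ordinary reduction.
\end{enumerate}
\end{remark}

\subsection{Connections to earlier works}
Equality of point counts at a density one set of primes is treated by Serre \cite[Theorem 1.3]{Se12}. The earlier results on divisibility that we know of concern abelian varieties. Over finite fields, Bogomolov, Korotiaev and Tschinkel \cite{BKT10} deduced an isogeny criterion from Theorem \ref{CZ}. Over number fields, the primes dividing $|A(\F_v)|$, for $v$ in a set of density one, determine the simple isogeny factors of $A$. This is due to Hall and Perucca \cite{HP13} for elliptic curves, and to Ratazzi \cite{Ra15} and Perucca \cite{Pe15} for varieties fully of type $\mathrm{GSp}$. T.~Hui \cite{TH17} proved it in general after a finite extension of $K$. These criteria do not see the multiplicities of the factors.

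If $b(v)$ divides $a(v)$ on a set of density one, then by $\ell$-adic continuity the divisibility passes, away from $p_v$, to all powers of a Frobenius element. Theorem \ref{CZ} can then be applied. This argument is not available for a set of small positive density, which is the main case of Theorem \ref{main}.

Our proof is a sieve. It uses Serre's Frobenius tori \cite{Se81}, his independence theorem \cite{Se13}, the algebraic envelopes of C.-Y.~Hui \cite{Hu15,Hu23}, and a finiteness property of these envelopes due to Dai and Hui \cite{DH24}. For abelian varieties, counting Galois elements through a split maximal torus at many primes $\ell$ is a method of Zywina \cite{Zy14,Zy16}, also used in \cite{TH17}. The reduction modulo $\ell$ of a fixed Frobenius torus is used by Wintenberger \cite{Wi02}. The additional ingredient here is Proposition \ref{mainprop}. It applies to every component, and it locates the eigenvalues of a Galois element on one fixed torus coset in characteristic zero. On that coset the fraction $a/b$ can be written in lowest terms.

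\subsection{Outline of the article}
Section 2 attaches to each component a variety of characteristic polynomials over $\Q$, covers it by a torus coset (Lemma \ref{generic}), and recalls the facts on Galois images that we need. Section 3 deduces Theorem \ref{main} from Proposition \ref{mainprop}, then proves this proposition and the corollaries.

\section{$\ell$-independence of characteristic polynomials and Galois images}

\subsection{Varieties of characteristic polynomials}
Fix $\sigma\in\Gal(K^{\conn}/K)$. Let $Q_\sigma\subset\bP_\Q$ be the Zariski closure of $\{\chi_v: v\in\Sigma_\sigma\}$, and put $r:=\dim Q_\sigma$.

\begin{lem}\label{closure}
For every $\ell$, the Zariski closure of $\chi(\bG_\ell^\sigma)$ is $Q_{\sigma,\Q_\ell}$. In particular $Q_\sigma$ is geometrically irreducible.
\end{lem}

\begin{proof}
Let $S'$ be a finite set of places containing those above $\ell$. By Chebotarev's theorem, the Frobenius elements above $\sigma$ at the places of $\Sigma_\sigma\setminus S'$ have Zariski dense image in $\bG_\ell^\sigma$. So the closure of $\chi(\bG_\ell^\sigma)$ is the base change of the closure of $\{\chi_v:v\in\Sigma_\sigma\setminus S'\}$. Taking $S'$ to contain the places above two primes shows that this $\Q$-variety is independent of $\ell$. It contains every $\chi_v$ with $v\in\Sigma_\sigma$, because we may choose $\ell\neq p_v$.
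\end{proof}

Combined with the algebraic form of Chebotarev's theorem \cite[Theorem 3]{Ra98}, this gives the following.

\begin{prop}\label{zero}
If $c\in R\otimes\Q$ does not vanish identically on $Q_\sigma$, then the places $v\in\Sigma_\sigma$ with $c(v)=0$ have density zero.
\end{prop}

\subsection{Frobenius tori}\label{tori}
The restriction of $\chi$ to the diagonal torus $\Gm^n\subset\bH$ is finite, and its fibres have at most $n!$ points. Let $\wt:\Gm\to\Gm^n$ be the cocharacter that acts on the $j$th block by $t^{w_j}$.

For $v\in\Sigma_\sigma$, choose $\alpha=(\alpha_1,\dots,\alpha_n)\in\Gm^n(\overline\Q)$ with $\chi(\alpha)=\chi_v$. Let $D\subset\Gm^n$ be the Zariski closure of the group generated by $\alpha$, and let $T:=D^\circ$ be the \emph{Frobenius torus}. A character $m\in\Z^n$ is trivial on $T$ if and only if $\alpha^m$ is a root of unity. We regard $T$ as a split subtorus of $\Gm^n$ over $\Z$. Since $|\alpha^m|=q_v^{\langle m,\wt\rangle/2}$, the torus $T$ contains the image of $\wt$.

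Let $\ell\neq p_v$ and embed $\overline\Q$ in $\overline\Q_\ell$. Choose $\Frob_v$ above $\sigma$ and put $\pi:=\rho_\ell(\Frob_v)$. A point $x\in D$ satisfies $x_i=x_j$ whenever $\alpha_i=\alpha_j$. So we may define $\iota(x)\in\bH$ to act by $x_i$ on the generalized $\alpha_i$-eigenspace of $\pi$. Then $\iota(\alpha)$ is the semisimple part of $\pi$. The unipotent part of $\pi$ lies in $\bG_\ell^\circ$, so we obtain an embedding
\begin{equation}\label{iota}
\iota:D\to\bG_{\ell,\overline\Q_\ell}\qquad\text{with}\qquad \iota(\alpha T)\subset\bG_\ell^\sigma,\quad \chi\circ\iota=\chi,\quad \iota\circ\wt=\wt .
\end{equation}
Hence $\wt$ takes values in $\bG_\ell^\circ$, and $\chi(\alpha T)$ is a closed subset of $Q_{\sigma,\overline\Q}$. We call $v$ \emph{generic} if $\chi(\alpha T)=Q_{\sigma,\overline\Q}$. In that case $\dim T=r$. The next lemma follows an argument of Serre \cite{Se81}; see also \cite{LP92}.

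\begin{lem}\label{generic}
The places of $\Sigma_\sigma$ that are not generic have density zero.
\end{lem}

\begin{proof}
We first show that only finitely many cosets $\alpha T$ occur as $v$ varies. Each number $\alpha^m$ is a unit away from $p_v$, and all its complex absolute values are equal. By the product formula and Kronecker's theorem, it is a root of unity if and only if it is a unit at all places $\mathfrak p$ above $p_v$. Therefore $T$ is determined by the set of vectors $(\operatorname{ord}_{\mathfrak p}\alpha_i)_i$, where $\operatorname{ord}_{\mathfrak p}(p_v)=1$. Their entries lie in the finite set
$$\tfrac1{n!}\Z\cap\bigl[0,\ [K:\Q]\max_j w_j\bigr].$$
So there are finitely many tori $T$. The coset $\alpha T$ is determined by the values $\alpha^m$ on a basis of the characters trivial on $T$. These values are roots of unity of degree at most $n!$, which proves the finiteness.

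The images $\chi(\alpha T)$ for non-generic $v$, together with their Galois conjugates, are thus finitely many proper closed subsets of the irreducible variety $Q_{\sigma,\overline\Q}$. Proposition \ref{zero} applies to their union.
\end{proof}

\subsection{Algebraic envelopes and independence}
Let $\bar\rho_\ell:\Gal_K\to\bH(\F_\ell)$ be the sum of the semisimplified reductions of the $V_{j,\ell}$, and let $\bar\Gamma_\ell$ be its image.

\begin{thm}\cite[Theorems 2.11 and 3.1]{Hu23}\label{envelope}
There are a finite Galois extension $L/K$ containing $K^{\conn}$, an integer $C_1$, a subtorus $\bT\subset\mathbb G_{m,\Z}^n$, and connected reductive groups $\uG_\ell\subset\GL_{n,\F_\ell}$ for $\ell\gg0$, such that:
\begin{enumerate}[(i)]
\item $\bar\rho_\ell(\Gal_L)$ is contained in $\uG_\ell(\F_\ell)$ with index at most $C_1$;
\item every maximal torus of $\uG_{\ell,\overline\F_\ell}$ is conjugate to $\bT_{\overline\F_\ell}$ under $\GL_n(\overline\F_\ell)$.
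\end{enumerate}
\end{thm}

\begin{prop}\cite[Proposition 2.3]{DH24}\label{models}
There are an integer $N_0$ and a finite list of subgroup schemes of $\GL_{n,\Z[1/N_0]}$ such that, for $\ell\gg0$, the group $\uG_\ell$ is conjugate over $\overline\F_\ell$ to the fibre at $\ell$ of a member of the list.
\end{prop}

The centralizer in $\uG_\ell$ of an element of $\GL_n(\F_\ell)$ is a linear section of $\uG_\ell$. By Proposition \ref{models} and B\'ezout's theorem, it has at most $C_2$ geometric components, where $C_2$ depends neither on the element nor on $\ell\gg0$.

\begin{thm}\cite[Th\'eor\`eme 1 and \S3]{Se13}\label{indep}
There is a finite extension $L'/K$ such that $\Gal_{L'}$ surjects onto $\prod_\ell\rho_\ell(\Gal_{L'})$.
\end{thm}

We enlarge $L$, and with it $C_1$, so that $L\supset L'$. Put
$$\Delta_\ell:=\rho_\ell(\Gal_L),\qquad \bar\Delta_\ell:=\bar\rho_\ell(\Gal_L),\qquad M:=C_1!\,.$$
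The image of $\Gal_L$ is open in the product of Theorem \ref{indep}. Hence there is $\ell_0$ such that
\begin{equation}\label{onto}
\Gal_L\to\prod_{\ell>\ell_0}\Delta_\ell\quad\text{is surjective.}
\end{equation}
For $\ell\gg0$, Theorem \ref{envelope}(i) gives
\begin{equation}\label{power}
y^M\in\bar\Delta_\ell\quad\text{for all }y\in\uG_\ell(\F_\ell).
\end{equation}

\section{Divisibility of Frobenius traces}

\subsection{Proof of Theorem \ref{main}}
We give each coset of $\Delta_\ell$ or of $\Gal_L$ its invariant probability measure. The theorem rests on the following proposition, which is proved in \S\ref{proofprop}.

\begin{prop}\label{mainprop}
Let $v_0\in\Sigma_\sigma$ be generic, with $\alpha$ and $T$ as in \S\ref{tori}, and let $\gamma\in\Gal_K$ be a Frobenius element at $v_0$ above $\sigma$. Let $E$ be a number field containing the $\alpha_i$. There is $C_3>0$ such that the following holds for every sufficiently large prime $\ell$ with an embedding $E\to\Q_\ell$.

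For each $M$th power $t\in T(\F_\ell)$, there is an open and closed subset $\Omega_t\subset\rho_\ell(\gamma)\Delta_\ell$, stable under conjugation by $\Delta_\ell$, such that:
\begin{enumerate}[(i)]
\item $\Omega_t$ has measure at least $C_3\ell^{-r}$;
\item for every $g\in\Omega_t$ there is $x\in T(\overline\Z_\ell)$ reducing to $t$ with $\chi(g)=\chi(\alpha x)$.
\end{enumerate}
\end{prop}

Suppose first that $b$ vanishes on $Q_\sigma$. By Lemma \ref{closure} and Proposition \ref{zero}, each of the four conditions of Theorem \ref{main} then says that $a$ vanishes on $Q_\sigma$.

From now on $b$ does not vanish identically on $Q_\sigma$. Put $h:=a/b\in\Q(Q_\sigma)$. We compare the four conditions with
\begin{equation}\tag{$*$}
h\text{ is integral over }\Q[Q_\sigma].
\end{equation}
If $v_0$ is generic, then $\chi:\alpha T\to Q_{\sigma,\overline\Q}$ is finite and surjective. So $(*)$ holds as soon as $h\circ\chi$ is regular on $\alpha T$. The field of constants plays no role here, since finding a monic equation for $h$ of given degree is a linear problem over $\Q$.

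\smallskip
\noindent\emph{The implications $(*)\Rightarrow(iii)\Rightarrow(ii)\Rightarrow(*)$.}
The variety $\bG_\ell^\sigma$ is smooth and irreducible, and it dominates $Q_{\sigma,\Q_\ell}$. So $(*)$ implies (iii), which implies (ii). If (ii) holds for $\ell$, choose a generic $v_0$ not above $\ell$. Pulling back by \eqref{iota} shows that $h\circ\chi$ is regular on $\alpha T$.

\smallskip
\noindent\emph{The implications $(*)\Rightarrow(iv)\Rightarrow(i)$.}
Clearing denominators in a monic equation for $h$, we find $N\geq1$ and $c_1,\dots,c_\nu\in R$ with
$$(Na)^\nu+c_1(Na)^{\nu-1}b+\dots+c_\nu b^\nu=0\quad\text{on }Q_\sigma .$$
Evaluate this at $\chi_v$ for $v\in\Sigma_\sigma$. If $b(v)=0$, then $a(v)=0$. Otherwise the rational number $Na(v)/b(v)$ is integral over $\Z[1/p_v]$, and so belongs to this ring. This is (iv). Condition (i) follows by taking for $m_v$ the product of $N$ and a power of $p_v$.

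\smallskip
\noindent\emph{The implication $(i)\Rightarrow(*)$.}
Assume that $(*)$ fails. Fix $k\geq 0$ and an element $\tau\in\Gal(L/K)$ above $\sigma$. Let $\mathscr S$ be the set of places $v\notin S$, unramified in $L$, such that
\begin{itemize}
\item the Frobenius class of $v$ contains $\tau$;
\item $b(v)\neq0$, and the denominator of $a(v)/b(v)$ has at most $k$ distinct prime factors.
\end{itemize}
There are finitely many $\tau$, and the places of $\Sigma_\sigma$ with $b(v)=0$ have density zero. So it suffices to prove that $\mathscr S$ has density zero.

By Lemma \ref{generic}, some generic place $v_0$ has a Frobenius element $\gamma$ above $\tau$. The function $h\circ\chi$ is not regular on $\alpha T$. The Laurent polynomial ring $\overline\Q[T]$ is factorial, so we can write
\begin{equation}\label{lowest}
a(\chi(\alpha x))=f_0(x)f_1(x),\qquad b(\chi(\alpha x))=f_0(x)f_2(x),
\end{equation}
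where $f_1$ and $f_2$ are coprime and $f_2$ is neither zero nor a unit. In particular $r\geq1$. Since $x\mapsto x^M$ is finite and surjective, the set
$$\{x\in T: f_2(x^M)=0,\ f_1(x^M)\neq0\}$$
is non-empty and of pure dimension $r-1$. Let $V$ be one of its irreducible components over $\overline\Q$. Let $E$ be a number field over which $\alpha$, the $f_i$ and $V$ are defined.

Let $\ell>\ell_0$ be a sufficiently large prime that splits completely in $E$, and fix an embedding $E\to\Q_\ell$. The $f_i$ have coefficients in $\Z_\ell$, and the reduction of $V$ is geometrically irreducible. By Lang--Weil \cite{LW54}, it has at least $\ell^{r-1}/2$ points over $\F_\ell$. Hence the set $\mathscr T_\ell$ of $M$th powers $t\in T(\F_\ell)$ with $f_2(t)=0$ and $f_1(t)\neq 0$ has at least $\ell^{r-1}/(2M^r)$ elements. Put
$$B_\ell:=\bigcup_{t\in\mathscr T_\ell}\Omega_t\subset\rho_\ell(\gamma)\Delta_\ell .$$
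If $g\in\Omega_t$, then $\chi(g)$ reduces to $\chi(\bar\alpha t)$. So $g$ lies in at most $n!$ of the sets $\Omega_t$. By Proposition \ref{mainprop}(i), the measure $\beta_\ell$ of $B_\ell$ satisfies
\begin{equation}\label{mass}
\beta_\ell\geq\frac{C_3}{2M^r\,n!}\cdot\frac1\ell .
\end{equation}

Now let $v\in\mathscr S$ with $p_v\neq\ell$, and suppose $\rho_\ell(\Frob_v)\in B_\ell$. By Proposition \ref{mainprop}(ii) and \eqref{lowest},
$$\frac{a(v)}{b(v)}=\frac{f_1(x)}{f_2(x)}$$
for some $x\in T(\overline\Z_\ell)$ whose reduction lies in $\mathscr T_\ell$. Here $f_1(x)$ is a unit and $f_2(x)$ lies in the maximal ideal. Thus $\ell$ divides the denominator of $a(v)/b(v)$.

Let $\Lambda$ be a finite set of such primes $\ell$, and put $\lambda:=\sum_{\ell\in\Lambda}\beta_\ell$. The primes that split completely in $E$ have positive density, so by \eqref{mass} we can make $\lambda$ as large as we like. By \eqref{onto}, the events $\rho_\ell(\delta)\in B_\ell$, for $\ell\in\Lambda$, are independent as $\delta$ ranges over $\gamma\Gal_L$. The number of those that occur has mean $\lambda$ and variance at most $\lambda$. Let $\mathscr E\subset\gamma\Gal_L$ be the set on which at most $k$ of them occur. For $\lambda>k$, Chebyshev's inequality bounds its measure by $\lambda/(\lambda-k)^2$.

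The set $\mathscr E$ is open, closed and stable under conjugation by $\Gal_L$, so it has at most $[L:K]$ conjugates under $\Gal_K$. Their union therefore has measure at most $\lambda/(\lambda-k)^2$ in $\Gal_K$. By what we showed about denominators, this union contains the Frobenius elements of every $v\in\mathscr S$ with $p_v\notin\Lambda$. Chebotarev's theorem bounds the upper density of $\mathscr S$ by $\lambda/(\lambda-k)^2$. Letting $\lambda\to\infty$ proves Theorem \ref{main}. \qed

\subsection{Proof of Proposition \ref{mainprop}}\label{proofprop}
Put $e:=[L:K]$ and $\pi:=\rho_\ell(\gamma)$, and drop the index $\ell$ from $\Gamma_\ell$, $\Delta_\ell$, $\bar\Gamma_\ell$ and $\bar\Delta_\ell$. We take $\ell>\max(e,\,M,\,n!+1,\,p_{v_0})$. We also take $\ell$ so large that distinct numbers among the $\alpha_i$ remain distinct modulo $\ell$, and likewise for the $\alpha_i^e$. The further lower bounds on $\ell$ imposed below do not depend on $t$.

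The reduction map $\Gamma\to\bar\Gamma$, $g\mapsto\bar g$, has a pro-$\ell$ kernel $U$. Every $g\in\Gamma$ has a unique decomposition $g=g_{\ell'}\,g_\ell$ into commuting factors, with $g_{\ell'}$ of finite order prime to $\ell$ and $g_\ell^{\ell^j}\to1$. Both factors lie in the closed subgroup generated by $g$. The same notation applies in $\bar\Gamma$. As $\ell\nmid e$, we have $U\subset\Delta$ and $g_\ell\in\Delta$. The Schur--Zassenhaus theorem gives the following fact.
\begin{quote}
(SZ) Two elements of $\Gamma$ of finite order prime to $\ell$ with the same reduction are conjugate under $U$.
\end{quote}

Write $[\,\cdot\,]$ for coordinatewise Teichm\"uller representatives. If $m$ is trivial on $T$, then $\alpha^m$ is a root of unity in $\Q_\ell$, so $\alpha^m=[\alpha]^m$. Thus $[\alpha]\in\alpha T(\Z_\ell)$. Since $\pi^{\ell^j}$ converges to $\iota([\alpha])$, we have $\pi_{\ell'}=\iota([\alpha])$. Define $\bar\iota:T_{\F_\ell}\to\GL_{n,\F_\ell}$ by letting $\bar\iota(x)$ act by $x_i$ on the generalized $\bar\alpha_i$-eigenspace of $\bar\pi$.

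\begin{lem}\label{inside}
For $\ell\gg0$, the torus $\bar\iota(T_{\F_\ell})$ is contained in $\uG_\ell$.
\end{lem}

\begin{proof}
The semisimple element $\bar\pi_{\ell'}^{\,e}$ lies in $\bar\Delta$, hence in a maximal torus $\uT$ of $\uG_{\ell,\overline\F_\ell}$. By Theorem \ref{envelope}(ii), there is a basis of $\overline\F_\ell^{\,n}$ in which this element is $\operatorname{diag}(\bar\alpha_i^e)$ and $\uT=\bT'_{\overline\F_\ell}$. Here $\bT'$ is one of the finitely many tori obtained from $\bT$ by permuting coordinates.

If $\alpha^e\notin\bT'$, then $\alpha^{em}\neq1$ for some character $m$ trivial on $\bT'$, and this inequality persists modulo every large $\ell$. So for $\ell\gg0$ we must have $\alpha^e\in\bT'$. The Zariski closure of the group generated by $\alpha^e$ contains $T$, and hence $T\subset\bT'$.

Finally, if $\bar\alpha_i^e=\bar\alpha_j^e$, then $\alpha_i^e=\alpha_j^e$, and so $x_i=x_j$ on $T$. Therefore $\bar\iota(x)$ acts by $x_i$ on the whole $\bar\alpha_i^e$-eigenspace of $\bar\pi_{\ell'}^{\,e}$. In the chosen basis it equals $\operatorname{diag}(x_i)$, which lies in $\uT$.
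\end{proof}

\begin{lem}\label{lift}
If $t\in T(\F_\ell)$ is an $M$th power, then $\iota([t])\in\Delta$.
\end{lem}

\begin{proof}
By Lemma \ref{inside} and \eqref{power}, we have $\bar\iota(t)=\bar g$ for some $g\in\Delta$. Since $\bar g$ commutes with $\bar\pi_{\ell'}$, the elements $g\pi_{\ell'}g^{-1}$ and $\pi_{\ell'}$ have the same reduction. By (SZ), we may multiply $g$ by an element of $U$ so that it commutes with $\pi_{\ell'}$. Replacing $g$ by $g_{\ell'}$, we may also assume that its order is finite and prime to $\ell$.

Now $g$ and $\pi_{\ell'}$ generate a finite abelian group of order prime to $\ell$. Their joint eigenvalues are the Teichm\"uller lifts of the joint eigenvalues $(t_i,\bar\alpha_i)$ of their reductions. Thus $g$ acts by $[t_i]$ on the $[\alpha_i]$-eigenspace of $\pi_{\ell'}$. This eigenspace is the generalized $\alpha_i$-eigenspace of $\pi$, so $g=\iota([t])$.
\end{proof}

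Fix an $M$th power $t\in T(\F_\ell)$. By Lemma \ref{lift},
$$s:=\iota([\alpha][t])\in\pi\Delta ,$$
and $s$ has finite order prime to $\ell$. Define
$$\Omega_t:=\{g\in\pi\Delta:\ \bar g_{\ell'}\text{ is conjugate to }\bar s\text{ under }\bar\Delta\}.$$
This set is open, closed and stable under conjugation by $\Delta$. It remains to verify the two assertions of the proposition.

\begin{proof}[Proof of (i)]
Let $H$ be the centralizer of $\bar s$ in $\bar\Delta$, and let $H_u$ be the set of its unipotent elements. The element $\bar s$ has $[\bar\Delta:H]$ conjugates under $\bar\Delta$. Each of them is the prime-to-$\ell$ part of exactly $|H_u|$ elements of $\bar\pi\bar\Delta$. So $\Omega_t$ has measure $|H_u|/|H|$.

Let $\uZ$ be the reduced centralizer of $\bar s$ in $\uG_\ell$. Let $z$ be its dimension, and let $r'$ be the dimension of a maximal torus $\uT'\subset\uZ^\circ$ defined over $\F_\ell$. A connected linear group of dimension $j$ over $\F_\ell$ has between $(\ell-1)^j$ and $(\ell+1)^j$ rational points \cite[Lemma 3.5]{No87}. Hence
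$$|H|\leq|\uZ(\F_\ell)|\leq C_2(\ell+1)^z .$$
By Steinberg's formula \cite[Theorem 15.1]{St68}, applied to the reductive quotient, $\uZ^\circ(\F_\ell)$ has $\ell^{z-r'}$ unipotent elements. They are $M$th powers because $\ell\nmid M$. By \eqref{power} they lie in $H$, so $|H_u|\geq\ell^{z-r'}$.

We claim that $r'\leq r$ for $\ell\gg0$. The set $\bar s\cdot(\uT'(\F_\ell)\cap\bar\Delta)$ has at least $(\ell-1)^{r'}/C_1$ elements. They are simultaneously diagonalizable, so at most $n!$ of them have the same image under $\chi$. They are also reductions of elements of $\pi\Delta\subset\bG_\ell^\sigma(\Q_\ell)$. Their images therefore lie in $\mathscr Q(\F_\ell)$, where $\mathscr Q$ is the closure of $Q_\sigma$ in $\bP$ over $\Z$. This gives
$$\frac{(\ell-1)^{r'}}{C_1\,n!}\leq|\mathscr Q(\F_\ell)|=O(\ell^r),$$
and the claim follows. As $z\leq n^2$, we conclude that
$$\frac{|H_u|}{|H|}\geq\frac{\ell^{z-r}}{C_2(\ell+1)^z}\geq\frac{\ell^{-r}}{2^{n^2}C_2}.$$
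So (i) holds with $C_3:=2^{-n^2}/C_2$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $g\in\Omega_t$. By (SZ), after conjugation we may assume $g_{\ell'}=s$. Let $u\in\bG_\ell(\Q_\ell)$ be the semisimple part of $g_\ell$. It commutes with $s$, and $\chi(g)=\chi(su)$.

The eigenvalues of $u$ are principal units in an extension of $\Q_\ell$ of degree at most $n!<\ell-1$. This extension contains no primitive $\ell$th root of unity, so the eigenvalues generate a torsion-free group. The Zariski closure of the group generated by $u$ is therefore a torus. It lies in the identity component $\bZ$ of the centralizer of $s$ in $\bG_{\ell,\overline\Q_\ell}$.

For any torus $T''\subset\bZ$, the coset $sT''$ lies in $\bG_\ell^\sigma$, and $\chi$ maps it to $Q_\sigma$ with finite fibres. So $\dim T''\leq r$. Since $v_0$ is generic, $\iota(T)$ has dimension $r$, and it is thus a maximal torus of $\bZ$. Consequently $u$ is conjugate under $\bZ(\overline\Q_\ell)$ to $\iota(x')$ for some $x'\in T(\overline\Q_\ell)$. The coordinates of $x'$ are the eigenvalues of $u$, so $x'$ lies in $T(\overline\Z_\ell)$ and reduces to $1$. The conjugation fixes $s$, and hence
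$$\chi(g)=\chi(s\,\iota(x'))=\chi([\alpha][t]x')=\chi(\alpha x),\qquad x:=\alpha^{-1}[\alpha][t]x' .$$
The point $x$ lies in $T(\overline\Z_\ell)$ and reduces to $t$. This completes the proof of Proposition \ref{mainprop}.
\end{proof}

\subsection{Proofs of the corollaries}
Given $a,b\in R$, let $\mathscr C$ be the set of $\sigma$ that satisfy the conditions of Theorem \ref{main}. It is stable under conjugation. For $\sigma\in\mathscr C$, let $h_\ell$ be the regular function $a_\ell/b_\ell$ on $\bG_\ell^\sigma$, with $h_\ell:=0$ if $b_\ell$ vanishes on $\bG_\ell^\sigma$. On the union of these components, $h_\ell$ is invariant under conjugation and $a_\ell=b_\ell h_\ell$.

\begin{proof}[Proof of Corollary \ref{cordensity}]
If $\sigma\notin\mathscr C$, then $\mathscr D\cap\Sigma_\sigma$ has density zero, by Theorem \ref{main} with $k=1$. Choose one integer $N$ that satisfies Theorem \ref{main}(iv) for all $\sigma\in\mathscr C$. Consider the elements $\delta\in\Gal_K$ above $\mathscr C$ with $h_\ell(\rho_\ell(\delta))\in\Z_\ell$ for all $\ell\mid N$. They form an open, closed and conjugation-stable set, which defines a Chebotarev set $\mathscr D'$.

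Let $\sigma\in\mathscr C$. If $b$ vanishes on $Q_\sigma$, then so does $a$, and both $\mathscr D$ and $\mathscr D'$ contain almost all of $\Sigma_\sigma$. Otherwise we discard from $\Sigma_\sigma$ the places with $b(v)=0$ or $p_v\mid N$, which have density zero. For the remaining places, $a(v)/b(v)$ lies in $N^{-1}\Z[1/p_v]$ and equals $h_\ell(\rho_\ell(\Frob_v))$ for each $\ell\mid N$. So $v\in\mathscr D$ if and only if $v\in\mathscr D'$. This proves (i).

If $\mathscr D$ has density one, then $\mathscr C=\Gal(K^{\conn}/K)$, and $h_\ell$ is a regular class function on $\bG_\ell$. Let $R_\ell$ be the ring of virtual characters of the reductive group $\bG_{\ell,\overline\Q_\ell}$. The ring of its regular class functions is $R_\ell\otimes\overline\Q_\ell$. The equation $a_\ell=b_\ell c$ is linear in $c$ with rational coefficients, and it has a solution in $R_\ell\otimes\overline\Q_\ell$. It therefore has one in $R_\ell\otimes\Q$, which proves (ii).
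\end{proof}

\begin{proof}[Proof of Corollary \ref{corcount}]
Let $a$ and $b$ be the alternating sums of the traces on the cohomology of $X$ and of $Y$, and define $\mathscr C$ as above. Property (ii) follows from Theorem \ref{main}, and uniqueness is clear.

Let $\sigma\in\mathscr C$ and $g\in\bG_\ell^\sigma(\overline\Q_\ell)$. Since $\wt$ takes values in $\bG_\ell^\circ$, we have
\begin{equation}\label{laurent}
a_\ell(g\wt(t))=b_\ell(g\wt(t))\,h_\ell(g\wt(t))\quad\text{in }\overline\Q_\ell[t,t^{-1}].
\end{equation}
For $v\in\Sigma_\sigma$, take $\ell\neq p_v$ and $g=\rho_\ell(\Frob_v)$. Then \eqref{laurent} says that $W_{X,v}/W_{Y,v}$ is a Laurent polynomial. It also lies in $\Z[[t]]$, because $W_{Y,v}(0)=1$. So it lies in $\Z[t]$, which is (i).

Suppose $1\in\mathscr C$. The Hodge--Tate decomposition at a place above $\ell$ \cite{Fa88} gives a cocharacter $\mu$ of $\bG_\ell^\circ$ over $\C_\ell$ \cite{Se79}. We normalize it to have weight $i$ with multiplicity $h^{i,j}$ on $H^{i+j}$. At the point $\mu(x/y)\wt(-y)$, the functions $a_\ell$ and $b_\ell$ take as values the Hodge polynomials of $X$ and $Y$. Their quotient is the value of $h_\ell$, a Laurent polynomial in $x$ and $y$. It lies in $\Z[[x,y]]$ because $h^{0,0}(Y)=1$, and hence in $\Z[x,y]$.
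\end{proof}

\begin{proof}[Proof of Corollary \ref{corab}]
Apply Corollary \ref{corcount} with $Y=A$ and $X=B$. The divisibility condition says that $1\in\mathscr C$. Let $V_A$ and $V_B$ be the first cohomology groups. Then $b_\ell(g)=\det(1-g\mid V_A)$ and $a_\ell(g)=\det(1-g\mid V_B)$.

If $A_{\overline K}$ is isogenous to an abelian subvariety of $B_{\overline K}$, then $V_A$ is a direct summand of $V_B$ under $\bG_\ell^\circ$. So $b_\ell$ divides $a_\ell$ on $\bG_\ell^\circ$, and $1\in\mathscr C$.

Conversely, let $1\in\mathscr C$. Apply \eqref{laurent} to an element $g$ of a maximal torus of $\bG_{\ell,\overline\Q_\ell}^\circ$ at which distinct weights of $V_A\oplus V_B$ take distinct values. We find that every weight has multiplicity in $V_B$ at least as large as in $V_A$. By Pink \cite[Corollary 5.11]{Pi98}, the absolutely irreducible constituents of $V_A\oplus V_B$ under $\bG_\ell^\circ$ are minuscule. The weights of each constituent thus form a single Weyl orbit and have multiplicity one. So the multiplicity of a constituent equals that of any of its weights, and $V_A$ embeds in $V_B$ under $\bG_\ell^\circ$. Faltings' isogeny theorem \cite{Fa83} over $K^{\conn}$ now shows that $A_{\overline K}$ is isogenous to an abelian subvariety of $B_{\overline K}$.
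\end{proof}

\end{document}
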